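\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\RA}{\mathrm{RA}_F}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Zero-free regions for products of symmetric powers]{Wider zero-free regions for Rankin--Selberg products of symmetric powers of holomorphic and Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
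Let $F$ be totally real, let $\pi$ correspond with a non-CM holomorphic Hilbert cusp form, let $\pi'$ be a cuspidal automorphic representation of $\GL_2(\mathbb{A}_F)$, and let $\chi$ be any idele class character. Let $m\geq1$ and $n\geq0$, and if $n\geq5$, let $\pi'$ be regular algebraic or dihedral. Write $d$ and $\fC$ for the degree and analytic conductor of $L(s,\Sym^m(\pi)\times(\Sym^n(\pi')\otimes\chi))$. We prove that, once a possible abelian factor is removed, this function has no zero $\sigma\geq 1-c\log\log(8d)/\log\fC$, where $c>0$ is absolute and effective. This region is wider than the standard one by a factor that grows with the degree. For Maass forms $\pi'$ with $n\in\{3,4\}$ and $m\geq3$, even the absence of a Landau--Siegel zero is new. The same region holds for two infinite families of triple products.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

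For a number field $F$, we denote by $\fF_n$ the set of unitary cuspidal automorphic representations of $\GL_n(\mathbb{A}_F)$. Each $\pi\in\fF_n$ has a central character $\omega_\pi$, a contragredient $\widetilde\pi$, and an analytic conductor $C(\pi)$. The notation $\pi\sim\pi'$ means that $\pi'=\pi\otimes\psi$ for some $\psi\in\fF_1$. Twisting by $|\cdot|^{it}$ translates an $L$-function vertically, so a zero-free region that is uniform in the twist can be stated on the real axis.

For a general Rankin--Selberg $L$-function $L(s,\pi\times\pi')$, the known zero-free regions have width a negative power of the conductor; see Brumley \cite{Brumley}, Harcos and Thorner \cite{HT}, and Thorner \cite{ThornerPS}. A region of width proportional to $1/\log(C(\pi)C(\pi'))$ is called \emph{standard}, and a zero in it is called \emph{exceptional}. Hoffstein and Ramakrishnan \cite{HR} showed how functoriality would rule out exceptional zeros, except for abelian $L$-functions.

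Unconditional results mostly concern the lifts $\Sym^m(\pi)$ of $\pi\in\fF_2$, which are automorphic for $m\leq4$ \cite{GJ,Kim,KS}. By work of Ramakrishnan and Wang \cite{RW}, Luo \cite{Luo}, Thorner \cite{Thorner33}, and Thorner and Zhao \cite{TZ}, the function
\begin{equation}\label{eqn:L}
L(s,\Sym^m(\pi)\times(\Sym^n(\pi')\otimes\chi)),\qquad \pi,\pi'\in\fF_2,\quad\chi\in\fF_1,
\end{equation}
has no exceptional zero when $1\leq m,n\leq4$ and $\min\{m,n\}\leq2$, outside certain degenerate cases.

From now on, $F$ is totally real. Let $\RA$ consist of the non-dihedral $\pi\in\fF_2$ that are regular algebraic up to a power of $|\cdot|$. Newton and Thorne \cite{NT} proved that every symmetric power of such a $\pi$ is cuspidal. Let $\mathcal{L}(s)$ be the function \eqref{eqn:L}, divided by $L(s,\chi\omega_\pi^m\psi^m)$ if $m=n$ and $\pi'=\pi\otimes\psi$. Let $M=\max\{m,n\}\geq1$. For $\pi,\pi'\in\RA$ and $\chi$ a ray class character times $|\cdot|^{it}$, Thorner \cite[Theorem 1.1]{Thorner} proved that
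\begin{equation}\label{eqn:Thorner}
\mathcal{L}(\sigma)\neq0,\qquad \sigma\geq1-\frac{c}{M^2[M^{Y}\log(MC(\pi)C(\pi'))+\log C(\chi)]}.
\end{equation}
Here $Y=0$ if each of $\pi,\pi'$ has squarefree conductor or comes from an elliptic curve over $\mathbb{Q}$, and $Y=2$ otherwise. We widen this region and weaken the hypotheses on $\pi'$ and $\chi$.

\begin{theorem}\label{thm:main}
Let $F$ be totally real, $\pi\in\RA$, $\pi'\in\fF_2$, and $\chi\in\fF_1$. Let $m\geq1$ and $n\geq0$. If $n\geq5$, assume that $\pi'$ is dihedral or lies in $\RA$. Let $d=(m+1)(n+1)$, and let $\fC$ be the analytic conductor of \eqref{eqn:L}. With an absolute and effectively computable constant $c_1>0$, we have
\[
\mathcal{L}(\sigma)\neq0,\qquad \sigma\geq1-\frac{c_1\log\log(8d)}{\log\fC}.
\]
\end{theorem}

The bound for $\fC$ in Lemma \ref{lem:conductor}, applied with $\chi|\cdot|^{it}$, gives the following form.

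\begin{corollary}\label{cor:main}
In the setting of Theorem \ref{thm:main}, there is an absolute and effectively computable constant $c_2>0$ such that $\mathcal{L}(\sigma+it)\neq0$ whenever $t\in\mathbb{R}$ and
\[
\sigma\geq1-\frac{c_2\log\log(8M)}{(m+1)(n+1)\log\big(C(\pi)C(\pi')C(\chi)(M(3+|t|))^{[F:\mathbb{Q}]}\big)}.
\]
\end{corollary}

\begin{remark}
The factor $M^2$ in \eqref{eqn:Thorner} becomes $(m+1)(n+1)/\log\log(8M)$, the factor $M^Y$ disappears, and $\chi$ is unrestricted. For $n\leq4$, the representation $\pi'$ is also unrestricted: it may come from a Maass form, and we do not assume that it is tempered. The exponent $[F:\mathbb{Q}]$ on $M$ is not displayed in \eqref{eqn:Thorner}. It belongs in the conductor estimate used there as well, since each real place contributes $\gg m\log m$ to $\log C(\Sym^m(\pi))$.
\end{remark}

Our argument asks little of the second factor in \eqref{eqn:L}, and so it also applies to three forms. The next result extends \cite[Theorem 1.3(1d,1f)]{TZ} to all symmetric powers of one form when that form is holomorphic.

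\begin{theorem}\label{thm:triple}
Let $\pi\in\RA$, let $\pi',\pi''\in\fF_2$ be non-dihedral, and suppose that no two of $\pi,\pi',\pi''$ are twist-equivalent. Let $m\geq1$ and $n\in\{1,2\}$. Then $L(s,\Sym^m(\pi)\times\Sym^n(\pi')\times\pi'')$ satisfies the conclusion of Theorem \ref{thm:main}, with $d=2(m+1)(n+1)$ and with $\fC$ its analytic conductor.
\end{theorem}

For fixed $m$ and $n$, our regions still have the standard shape. Zero-free half-planes have recently been announced in degree one \cite{Liu,OpenAI}; the obstacles in higher degree are discussed in \cite{Sono}. We neither use nor obtain such a result. In Section \ref{sec:limit} we construct a continuous model of the primes which suggests that improving on $\log\log(8d)$ requires more than positivity, holomorphy, and the convexity bound.

\section{Analytic properties of $L$-functions}

Implied constants are effective, and they are absolute unless we say otherwise. For $v\nmid\infty$, let $q_v$ be the size of the residue field at $v$. Let $D_F$ be the absolute discriminant of $F$.

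\subsection{Rankin--Selberg $L$-functions}

Let $\pi_1,\pi_2$ be isobaric sums of unitary cuspidal representations. We identify $W=\pi_1\times\pi_2$ with the family $(W_v)_v$ of tensor products of their local Langlands parameters. For $\re(s)>1$, write
\[
-\frac{L'}{L}(s,W)=\sum_{v\nmid\infty}\sum_{\ell\geq1}\frac{a_W(v^\ell)\log q_v}{q_v^{\ell s}}.
\]
Let $\mathfrak{a}(W_v)$ be the conductor exponent at $v\nmid\infty$, and let $\prod_j\Gamma_{\mathbb{R}}(s+\mu_j(v))$ be the local factor at $v\mid\infty$. The analytic conductor is
\[
C(W)=D_F^{\dim W}\prod_{v\nmid\infty}q_v^{\mathfrak{a}(W_v)}\prod_{v\mid\infty}\prod_{j=1}^{\dim W}(3+|\mu_j(v)|).
\]
The completed $L$-function has order one and satisfies the usual functional equation \cite{JPSS,MW}. It is entire unless a cuspidal summand of $\pi_1$ is a summand of $\widetilde\pi_2\otimes|\cdot|^{it}$ for some real $t$. If $W=\tau\times\widetilde\tau$ with $\tau$ cuspidal, its only poles are simple ones at $0$ and $1$.

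In our applications, each of $\pi_1,\pi_2$ is tempered or has degree at most $6$. The bound $\frac12-\frac1{37}$ towards the Ramanujan conjecture \cite{LRS,MS} therefore gives
\begin{equation}\label{eqn:local}
|a_W(v^\ell)|\leq q_v^{19\ell/20}\dim W,\qquad \re\mu_j(v)\geq-19/20.
\end{equation}

\subsection{Symmetric power lifts from $\GL_2$}

For even $j$, put $A^j(\pi)=\Sym^j(\pi)\otimes\omega_\pi^{-j/2}$. The following lifts are compatible with the local Langlands correspondence at every place.

\begin{theorem}\label{thm:lifts}
\begin{enumerate}
\item \textup{\cite{NT}} If $\pi\in\RA$, then $\Sym^j(\pi)\in\fF_{j+1}$ for all $j$. In particular, $\pi$ is tempered.
\item \textup{\cite{GJ,Kim,KS,KS2}} Let $\pi'\in\fF_2$. If $j\leq4$ or $\pi'$ is dihedral, then $\Sym^j(\pi')$ is an isobaric sum of unitary cuspidal representations. If it is not cuspidal, then each summand is a twist of $\Sym^{u}(\pi_1)$, where $0\leq u\leq2$ and $\pi_1\in\fF_2$ is dihedral or equal to $\pi'$. It is not cuspidal if $\pi'$ is dihedral and $j\geq2$. The function $L(s,A^2(\pi'))$ is entire, and so is $L(s,A^4(\pi'))$ if $\pi'$ is non-dihedral.
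\end{enumerate}
\end{theorem}

For two regular algebraic forms, Thorner deduces a version of the next lemma from Rajan's work on $\ell$-adic representations \cite{Rajan}. Maass forms require a different proof.

\begin{lemma}\label{lem:rigid}
Let $\pi\in\RA$, $\pi_1\in\fF_2$, and $j\geq1$. If $\Sym^j(\pi_1)$ is a twist of $\Sym^j(\pi)$, then $\pi_1\sim\pi$.
\end{lemma}
\begin{proof}
At a place $v$ where everything is unramified, let $\alpha$ and $\alpha_1$ be the ratios of the two Satake parameters of $\pi$ and of $\pi_1$. The multisets $\{1,\alpha,\dots,\alpha^j\}$ and $\{1,\alpha_1,\dots,\alpha_1^j\}$ are proportional, so $|\alpha_1|=|\alpha|=1$. Suppose that $\alpha$ is not a root of unity of order at most $2j$. For $|u|\leq j$, exactly $j+1-|u|$ ordered pairs from the first multiset have ratio $\alpha^u$. At least $j$ pairs have ratio $\alpha_1$, and $\alpha_1\neq1$. Hence $\alpha_1=\alpha^{\pm1}$.

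The excluded places have Dirichlet density zero. Indeed, $L(s,A^u(\pi))$ is holomorphic and non-zero at $s=1$ for each even $u\geq2$, so $\alpha+\alpha^{-1}$ is equidistributed for an image of the Sato--Tate measure, which has no atoms. Thus the unramified coefficients of $A^2(\pi)$ and $A^2(\pi_1)$ are bounded and agree on a set of density one. It follows that $L(s,A^2(\pi)\times A^2(\pi_1))$ has a pole at $s=1$. Therefore $A^2(\pi_1)=A^2(\pi)$, and $\pi_1\sim\pi$ by \cite[Theorem 4.1.2]{Ramakrishnan}.
\end{proof}

\subsection{Conductors}

Assume the hypotheses of Theorem \ref{thm:main}. Let $\varphi_v,\varphi'_v$ be the parameters of $\pi_v,\pi'_v$, and put
\[
V_v=\Sym^m\varphi_v\otimes\Sym^n\varphi'_v\otimes\chi_v,\qquad \kappa=\frac{\log\fC}{d},\qquad \kappa_h=\kappa\log\Big(3+\frac hm\Big).
\]
Note that $\kappa\geq[F:\mathbb{Q}]+\log D_F$. Let $S$ be the set of $v\nmid\infty$ at which $V_v$ is ramified. We say that $W$ has \emph{height at most $h$} if every $W_v$ is a direct summand of
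\[
V_v^{\otimes e}\otimes\End(\varphi_v)^{\otimes u}\otimes\End(\varphi'_v)^{\otimes u'},
\]
where $e\in\{0,1\}$, $u+u'\leq h$, and $u'=0$ if $n=0$. All of our auxiliary $L$-functions have this form, and the next lemma bounds their conductors in terms of $\fC$ itself.

\begin{lemma}\label{lem:conductor}
If $W$ has height at most $h$, then $W$ is unramified at the finite places outside $S$, and $\log C(W)\ll\kappa_h\dim W$. Moreover,
\[
\sum_{v\in S}\log q_v\leq3\kappa,\qquad \kappa\ll\log\big(d^{[F:\mathbb{Q}]}C(\pi)C(\pi')C(\chi)\big).
\]
\end{lemma}
\begin{proof}
Let $g=(g_1,g_2,g_3)\in\GL_2(\mathbb{C})^2\times\mathbb{C}^\times$ act on $V_v$ by $\Sym^mg_1\otimes\Sym^ng_2\otimes g_3$. Suppose that $g_1$ is not scalar. Then either $\Sym^mg_1$ is a single Jordan block, or it is diagonal with consecutive eigenvalues distinct. So its eigenspaces have dimension at most $\lceil(m+1)/2\rceil\leq\frac23(m+1)$. Triangularizing $\Sym^ng_2$, we see that the fixed space of $g$ has codimension at least $d/3$. The same holds if $n\geq1$ and $g_2$ is not scalar. In the remaining case, $g$ acts on $V_v$ by a scalar. We conclude that either the fixed space of $g$ in $V_v$ has codimension at least $d/3$, or $g$ acts trivially on the tensor product containing $W_v$.

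Let $v\nmid\infty$. For $t>0$, let $G_t$ be the image under $(\varphi_v,\varphi_v',\chi_v)$ of the $t$-th ramification group in the upper numbering. For $-1<t\leq0$, let $G_t$ be generated by the image of inertia and the exponential of the monodromy operator. Then
\[
\mathfrak{a}(W_v)=\int_{-1}^\infty\operatorname{codim}W_v^{G_t}\,dt,
\]
and likewise for $V_v$. By the first paragraph, $\mathfrak{a}(W_v)/\dim W\leq3\mathfrak{a}(V_v)/d$, and $\mathfrak{a}(V_v)\geq d/3$ if $v\in S$. The same formula gives $\mathfrak{a}(V_v)\leq d(\mathfrak{a}(\varphi_v)+\mathfrak{a}(\varphi'_v)+\mathfrak{a}(\chi_v))$.

Let $v\mid\infty$. The restriction of $V_v$ to $\mathbb{C}^\times$ is a sum of characters $z^p\bar z^q$ with $p-q\in\mathbb{Z}$ and $|\re(p+q)|\leq2$. Call $w=(p,q)$ a weight, and put $\|w\|=\max\{|p|,|q|\}$. The place $v$ contributes $\asymp\sum_w\log(3+\|w\|)$ to $\log\fC$, and the corresponding upper bound holds for $W$. The weights of $V_v$ are
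\[
w_0+j\alpha+j'\alpha',\qquad 0\leq j\leq m,\quad0\leq j'\leq n,
\]
where $\alpha$ and $\alpha'$ are the differences of the two weights of $\varphi_v$ and of $\varphi_v'$. Let $T$ be the largest norm of a weight of $V_v$. Then $m\|\alpha\|\leq2T$ and $n\|\alpha'\|\leq2T$. Since $\pi_v$ is in the discrete series, $\|\alpha\|\geq1$, and so $T\geq m/2$.

By convexity, $T$ is attained at a corner of the rectangle of indices. The indices within $m/8$ and $n/8$ of that corner give at least $d/64$ weights of norm at least $T/2$. Hence $v$ contributes $\asymp d\log(3+T)$ to $\log\fC$. The weights of $W_v$ have norm at most $(2h+1)T$, and
\[
\log(3+(2h+1)T)\ll\log(3+T)\log(3+h/m).
\]
Finally, $T$ is at most $m+n+1$ times the largest norm of a weight of $\varphi_v$, $\varphi'_v$, or $\chi_v$. Summing over all places proves the lemma.
\end{proof}

\section{Preliminaries for the proof of Theorem \ref{thm:main}}

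\subsection{Earlier work}

The proofs in \cite{HL,HR,Thorner,TZ} build a product of $L$-functions with non-negative coefficients in which a putative zero has higher order than the pole at $s=1$. The product in \cite{Thorner} has coefficients
\[
\big|\overline{a_{\Sym^m(\pi)}}+(1+a_{A^2(\pi)})a_{\Sym^n(\pi')\otimes\chi}\big|^2.
\]
Its degree is $(m+4n+5)^2$, which accounts for $M^2$ in \eqref{eqn:Thorner}. It also involves $\Sym^{2n}(\pi')$, which is unavailable for Maass forms once $n\geq3$. Any product divisible by \eqref{eqn:L} has conductor at least $\fC$, so comparing orders in this way stops at width $O(1/\log\fC)$.

\subsection{Ideas for our proofs}

Define polynomials $U_j$ by $U_j(2\cos\theta)=\sin((j+1)\theta)/\sin\theta$. They are orthonormal for the Sato--Tate measure $\mu$ on $[-2,2]$, and $U_jU_{j'}=\sum_{u=0}^{\min\{j,j'\}}U_{j+j'-2u}$.

Suppose that $w_\nu$ is an even, slowly varying weight with $w_0=1$. Then $\sum_\nu w_\nu U_{m+2\nu}$ has small norm in $L^1(\mu)$. So the logarithmic derivatives of the functions \eqref{eqn:L} with exponents $m+2\nu$, weighted by $w_\nu$, nearly cancel. On the other hand, a zero density estimate shows that very few of these functions vanish near $s=1$. By Tur\'an's power sum inequality, so few zeros cannot cancel a zero of \eqref{eqn:L}. The density estimate follows the pattern of \cite{Gallagher,LOT,ST}. Power sums were recently used in a different way to prove zero-free regions in \cite{ThornerPS}.

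To handle Maass forms, we dominate $|U_3|$ and $|U_4|$ on all of $\mathbb{R}$ by positive combinations of $1$ and $U_4$. This avoids both temperedness and lifts beyond the fourth.

\subsection{Reduction to the cuspidal case}\label{subsec:reduction}

Suppose that $\pi\sim\pi'$ or that $\Sym^n(\pi')$ is not cuspidal. By the Clebsch--Gordan formula in the first case and Theorem \ref{thm:lifts} in the second, $\mathcal{L}(s)$ is a product of functions
\[
L(s,\Sym^{m_1}(\pi)\times(\Sym^{n_1}(\pi_1)\otimes\chi_1)),\qquad m_1\geq1,\quad n_1\leq2,
\]
where $\Sym^{n_1}(\pi_1)$ is cuspidal, and $\pi_1\not\sim\pi$ if $n_1\geq1$. A factor of degree $d_1\leq d$ has height $0$, so its logarithmic conductor is $O(d_1\kappa)$. Since $t^{-1}\log\log(8t)$ decreases for $t\geq1$, Theorem \ref{thm:main} for the factors implies it for $\mathcal{L}(s)$.

If $\pi'\in\RA$ and $n>m$, we may exchange $(\pi,m)$ with $(\pi',n)$. We therefore assume that $\tau=\Sym^n(\pi')\otimes\chi$ is cuspidal, that $\pi\not\sim\pi'$ if $n\geq1$, and that
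\[
\text{(a)}\quad \pi'\in\RA\text{ and }5\leq n\leq m,\qquad\text{or}\qquad\text{(b)}\quad n\leq4.
\]
Let $r=n+1$ be the degree of $\tau$. For $j\geq1$ with $j\equiv m\pmod 2$, put
\[
V_j=\Sym^j(\pi)\times(\tau\otimes\omega_\pi^{(m-j)/2}).
\]
Call a pair $(j,j')$ of even non-negative integers \emph{allowed} if we are in case (a) or if $j'\leq\min\{2n,4\}$. For such a pair, put $A_{j,j'}=A^j(\pi)\times A^{j'}(\pi')$.

We have $V_m=V$. The heights of $V_j$, $A_{j,j'}$, and $\tau\times\widetilde\tau$ are at most $|j-m|$, $j+j'$, and $n$ respectively. By Theorem \ref{thm:lifts} and Lemma \ref{lem:rigid}, all of the functions $L(s,V_j)$ and $L(s,A_{j,j'})$ are entire, except for $L(s,A_{0,0})=\zeta_F(s)$.

\subsection{Averages over prime powers}

Let $v\notin S$ be finite, and let $\ell\geq1$. By Lemma \ref{lem:conductor}, $\End(\varphi_v)$ is unramified, and so is $\End(\varphi_v')$ if $n\geq1$. Evaluate $\varphi_v$ and $\varphi'_v$ at the $\ell$-th power of a Frobenius element, and divide each trace by a square root of the determinant. Call the results $x$ and $y$; if $n=0$, then $y$ plays no role. Since $\pi$ is tempered, $x=2\cos\theta$ with $\theta$ real. Since $\pi'_v$ is unitary, $y$ is real. As functions of $v^\ell$, we have
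\[
a_{A_{j,j'}}=U_j(x)U_{j'}(y),\qquad a_{V_j}=U_j(x)B,\qquad a_{\tau\times\widetilde\tau}=|B|^2,
\]
where $B$ does not depend on $j$ and $|B|=|U_n(y)|$. We abbreviate $U_j(x)$ to $U_j$.

For $0<\eta\leq1$, an integer $k\geq0$, and a function $f$ of $v^\ell$, define
\[
\E_k[f]=\E_{k,\eta}[f]=\eta\sum_{v\nmid\infty,\ v\notin S}\ \sum_{\ell\geq1}f(v^\ell)\frac{\log q_v}{q_v^{\ell(1+\eta)}}\frac{(\eta\ell\log q_v)^k}{k!}.
\]
Since $t^k/k!\leq2^ke^{t/2}$ for $t\geq0$, we have
\begin{equation}\label{eqn:kto0}
\E_{k,\eta}[f]\leq2^{k+1}\E_{0,\eta/2}[f]\qquad\text{if }f\geq0.
\end{equation}
For a non-trivial zero $\rho$, put $z_\rho=\eta/(1+\eta-\rho)$. As $\re\rho\leq1$, we have
\begin{equation}\label{eqn:z}
|z_\rho|^2\leq\re z_\rho.
\end{equation}
Zeros are always counted with multiplicity.

\begin{lemma}\label{lem:explicit}
Let $W$ be one of $V_j$, $A_{j,j'}$, $\tau\times\widetilde\tau$, of height at most $h$. Let $\delta\in\{0,1\}$ be the order of the pole of $L(s,W)$ at $s=1$. Summing over the non-trivial zeros of $L(s,W)$, we have
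\begin{align}
\re\E_0[a_W]&=\delta-\sum_\rho\re z_\rho+O(\eta\kappa_h\dim W),\label{eqn:E0}\\
\E_k[a_W]&=\delta-\sum_\rho z_\rho^{k+1}+O((40\eta)^{k+1}\kappa\dim W)\qquad(k\geq1).\label{eqn:Ek}
\end{align}
\end{lemma}
\begin{proof}
Take the logarithmic derivative of the Hadamard factorization \cite[Theorem 5.6]{IK}, and evaluate its real part or its $k$-th derivative at $1+\eta$. In \eqref{eqn:E0}, the conductor and gamma factors contribute $O(\eta\log C(W))$. In \eqref{eqn:Ek}, each gamma factor and the possible pole at $0$ contribute $O((20\eta)^{k+1})$ by \eqref{eqn:local}. For all $k\geq0$, the bounds \eqref{eqn:local} and $t^k/k!\leq40^ke^{t/40}$ show that a place $v\in S$ contributes $O((40\eta)^{k+1}\dim W\log q_v)$. Now apply Lemma \ref{lem:conductor}.
\end{proof}

Let $f(x,y)=\sum\gamma_{j,j'}U_j(x)U_{j'}(y)$ be a sum over allowed pairs with $j+j'\leq h$ and $\gamma_{j,j'}\geq0$. Discarding the zeros in \eqref{eqn:E0} gives
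\begin{equation}\label{eqn:positive}
\E_0[f]\leq\gamma_{0,0}+O(\eta\kappa_hf(2,2)).
\end{equation}

For an integer $R\geq1$, let $\one_R$ be the indicator of $|\sin\theta|\leq1/R$, and let $f_R=(U_{R-1}/R)^4$. We have $|U_{R-1}|\gg R$ on the support of $\one_R$, so $\one_R\ll f_R$. The polynomial $f_R$ is a non-negative combination of the $U_j$ with $j$ even. Its coefficient of $U_0$ is $R^{-3}$, and $f_R(2)=1$. Hence
\begin{equation}\label{eqn:cap}
\E_0[\one_R]\ll R^{-3}+\eta\kappa_R.
\end{equation}

Sums over $R$ or $R'$ will run over $1,2,4,8,\dots$. We have $|U_j|\leq\min\{j+1,1/|\sin\theta|\}$. Taking the largest power of $2$ not exceeding this minimum, we find for $1\leq b\leq a\leq j+1$ that
\begin{equation}\label{eqn:dyadic}
|U_j|\ll\sum_{R\leq j+1}R\,\one_R,\qquad |U_jU_{a-1}U_{b-1}|\ll\sum_{R\leq j+1}R\min\{R,a\}^2\,\one_R.
\end{equation}

\subsection{The second factor}

The next lemma contains all that we need to know about $B$.

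\begin{lemma}\label{lem:B}
\begin{enumerate}
\item We have $\E_0[|B|^2]\leq1+O(\eta r^2\kappa)$.
\item If $R\leq2m$, then $\E_0[\one_R|B|]\ll R^{-3}+\eta r\kappa$.
\item If $f(x)$ is a non-negative combination of the $U_j$ with $j$ even, and $f\geq0$ on $[-2,2]$, then
\[
\E_0[f\min\{|B|,2\}]\leq\frac74\int f\,d\mu+O_{f,r}(\eta\kappa).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eqn:E0} for $\tau\times\widetilde\tau$.

If we are in case (a) or $n\leq2$, we use $|B|\leq(1+U_n(y)^2)/2$. This majorant is a non-negative combination of allowed $U_{j'}(y)$ in which $U_0$ has coefficient $1$. For $n\in\{3,4\}$, recall that $U_3(y)=y(y^2-2)$ and $U_4(y)=(y^2-\frac32)^2-\frac54$. For all real $y$, it follows that
\[
|U_3(y)|\leq\frac{y^2+(y^2-2)^2}{2}=\frac{3+U_4(y)}{2},\qquad |U_4(y)|\leq\frac52+U_4(y).
\]
We also have
\[
\min\{|U_n(y)|,2\}\leq\frac{7+U_4(y)}{4}\qquad(n=3,4).
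\]
For $n=3$, this follows from $\min\{t,2\}\leq1+t/2$. For $n=4$, it is clear if $U_4(y)\geq1$; otherwise, the left side is at most $5/4$ and the right side is at least $23/16$.

Multiplying these majorants by $f(x)$ or $f_R(x)$ and applying \eqref{eqn:positive}, we obtain (3) in all cases and (2) in case (b). In case (a), we have $y\in[-2,2]$, so \eqref{eqn:dyadic} applies to $U_n(y)$. Thus
\[
\E_0[\one_R|B|]\ll\sum_{R'\leq r}R'\,\E_0[f_R(x)f_{R'}(y)]\ll\sum_{R'\leq r}R'\big((RR')^{-3}+\eta\kappa\big)\ll R^{-3}+\eta r\kappa.\qedhere
\]
\end{proof}

\subsection{The zeros of $L(s,A^j(\pi))$}

These functions are known to have no exceptional zero \cite{CM,Thorner}. We need a version of this fact that is essentially linear in $j$.

\begin{lemma}\label{lem:adjoint}
If $j\geq2$ is even and $0<\eta\leq1$, then the zeros of $L(s,A_{j,0})$ satisfy
\[
\sum_\rho\re z_\rho\ll\eta j\kappa_j.
\]
\end{lemma}
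\begin{proof}
By \eqref{eqn:E0}, \eqref{eqn:cap}, and \eqref{eqn:dyadic},
\begin{equation}\label{eqn:mass}
\sum_\rho\re z_\rho\leq\E_0[|U_j|]+O(\eta j\kappa_j)\ll1+\eta j\kappa_j.
\end{equation}
Let $\eta_0=c/(j\kappa_j)$, with $c>0$ a small constant. We claim that no zero satisfies $|1-\rho|\leq\eta_0/4$. Suppose that one does, and take $\eta=\eta_0$, so that $\re z_\rho\geq4/5$. Let $b$ be a large integer.

If $j\geq2b$, then $U_jU_{b-1}^2=\sum_{|\nu|<b}(b-|\nu|)U_{j+2\nu}$, and $U_0$ does not occur. Apply \eqref{eqn:E0} to each term, keep only the zero $\rho$, and use \eqref{eqn:cap} and \eqref{eqn:dyadic}. This gives
\[
\tfrac45b\leq\E_0[|U_j|U_{b-1}^2]+O(cb^2)\ll\log b+cb^2.
\]
If $j<2b$, we argue as Goldfeld, Hoffstein, and Lieman do in \cite[Appendix]{HL}. The polynomial $(1+U_j)^2$ is a non-negative combination of $U_0,U_2,\dots,U_{2j}$ in which $U_0$ and $U_j$ have coefficients $2$ and $3$. Therefore
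\[
0\leq\E_0[(1+U_j)^2]\leq2-\tfrac{12}5+O(cb).
\]
Both conclusions are false if we fix $b$ large and then $c$ small. This proves the claim.

For $\eta\geq\eta_0$, the lemma follows from \eqref{eqn:mass}. For $\eta<\eta_0$, the claim gives
\[
\re\frac1{1+\eta-\rho}\leq\frac{1+\eta_0-\re\rho}{|1-\rho|^2}\leq25\re\frac1{1+\eta_0-\rho}.
\]
So \eqref{eqn:mass} at $\eta_0$ yields $\sum_\rho\re z_\rho\ll\eta/\eta_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We keep the assumptions of Section \ref{subsec:reduction}. Let $m_0$ be an absolute constant, large enough for the estimates in Case 2.

\subsection{Case 1: $m\leq m_0$}

Here $n$ and $d$ are bounded, and implied constants may depend on $m_0$. Put $g=U_m^2/(m+1)^2$. Then $0\leq2g\leq\min\{|U_m|,2\}$ on $[-2,2]$. Since $\max g=1$, we have $(\int g^Nd\mu)^{1/N}\to1$. So there is a computable $N=N(m)\geq1$ such that
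\begin{equation}\label{eqn:N}
2\int g^{N+1}d\mu>\frac74\int g^Nd\mu.
\end{equation}

Let $\varepsilon>0$ be small, let $\eta=\varepsilon/\kappa$, and suppose that $L(\beta,V)=0$ for some $\beta\geq1-\varepsilon\eta$. Then $z_\beta\geq1-\varepsilon$, so \eqref{eqn:E0} gives $\E_0[|U_mB|]\geq1-O(\varepsilon)$. By \eqref{eqn:E0} and Lemma \ref{lem:adjoint}, every even polynomial $f(x)$ satisfies
\begin{equation}\label{eqn:ST}
\E_0[f]=\E_0[1]\int f\,d\mu+O_f(\varepsilon).
\end{equation}
Taking $f=U_m^2$ and using Lemma \ref{lem:B}(1), we obtain
\[
0\leq\E_0[(|U_m|-|B|)^2]\leq\E_0[1]-1+O(\varepsilon).
\]
Since $\E_0[1]\leq1+O(\varepsilon)$, we deduce that $\E_0[1]=1+O(\varepsilon)$. By the Cauchy--Schwarz inequality, we also have $\E_0[\,||U_m|-|B||\,]\ll\sqrt\varepsilon$. Now Lemma \ref{lem:B}(3) gives
\[
2\E_0[g^{N+1}]\leq\E_0[g^N\min\{|B|,2\}]+O(\sqrt\varepsilon)\leq\frac74\int g^Nd\mu+O(\sqrt\varepsilon).
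\]
This contradicts \eqref{eqn:N} and \eqref{eqn:ST} once $\varepsilon$ is small in terms of $m_0$. Hence $L(\sigma,V)\neq0$ for $\sigma\geq1-\varepsilon^2/\kappa$, as required.

\subsection{Case 2: $m>m_0$}

Now $r\leq m+1$. Let $1\leq\lambda\leq\log m$, and put
\[
\eta=\frac{\lambda}{\log\fC}=\frac{\lambda}{(m+1)r\kappa},\qquad b=\lfloor m^{1/20}\rfloor,\qquad J=b^2,\qquad H=\lfloor m^{4/5}\rfloor.
\]
By \eqref{eqn:kto0} and Lemma \ref{lem:B},
\begin{equation}\label{eqn:Bk}
\E_k[|B|^2]\ll2^k\lambda,\qquad \E_k[\one_R|B|]\ll2^k(R^{-3}+\lambda/m)\quad(R\leq2m).
\end{equation}

\begin{lemma}\label{lem:sieve}
If $k\geq50$, then $\E_k[\one_H]\ll2^kH^{-3}$ and
\[
\sum_{|\nu|\leq J}|\E_k[U_{m+2\nu}B]|^2\ll4^k\lambda.
\]
\end{lemma}
\begin{proof}
Let $j$ be even with $2\leq j\leq5H$. By \eqref{eqn:z} and Lemma \ref{lem:adjoint}, the zeros of $L(s,A_{j,0})$ satisfy $\sum|z_\rho|^2\ll\lambda H/m$, so this sum is at most $m^{-1/6}$. Hence \eqref{eqn:Ek} gives
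\[
\E_k[U_j]\ll m^{-(k+1)/12}\leq m^{-4}.
\]
Also, $\E_k[1]\ll2^k$ by \eqref{eqn:kto0}. Suppose that $f=\sum_j\gamma_jU_j$ is even, has degree at most $5H$, and is non-negative on $[-2,2]$. Then $|\gamma_j|\leq(j+1)\gamma_0$, and therefore
\begin{equation}\label{eqn:BT}
\E_k[f]\ll2^k\int f\,d\mu.
\end{equation}
The choice $f=f_H$ proves the first assertion.

For the second, by duality, the Cauchy--Schwarz inequality, and \eqref{eqn:Bk}, it suffices to prove that $\E_k[|G|^2]\ll2^k$ whenever $G=\sum_{|\nu|\leq J}\xi_\nu U_{m+2\nu}$ with $\sum|\xi_\nu|^2=1$. Put
\[
T=\frac12\Big|\sum_\nu\xi_\nu e^{2i\nu\theta}\Big|^2+\frac12\Big|\sum_\nu\xi_\nu e^{-2i\nu\theta}\Big|^2,\qquad Q=\frac2H\sum_{j=1}^{2H}U_{j-1}^2.
\]
These are non-negative even polynomials in $x$, of degrees at most $4J$ and $4H$. We have $|G|^2\sin^2\theta\leq T$, and the mean of $T$ over $\theta$ is $1$. Moreover,
\[
Q\sin^2\theta=2-\frac1H\sum_{j=1}^{2H}\cos(2j\theta).
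\]
This is always at most $4$, so $\int TQ\,d\mu\leq8$. It is at least $1$ when $|\sin\theta|>1/H$, because the cosine sum is bounded by $1/|\sin\theta|$. Thus $|G|^2\ll TQ+Jm^2\one_H$. By \eqref{eqn:BT},
\[
\E_k[|G|^2]\ll2^k(1+Jm^2H^{-3})\ll2^k.\qedhere
\]
\end{proof}

We use Tur\'an's second main theorem in the following form.

\begin{lemma}[{\cite[Lemma 4.1]{ST}}]\label{lem:Turan}
Let $z_1,\dots,z_N\in\mathbb{C}$ and $K\geq N$. Then $|z_1^p+\dots+z_N^p|\geq(|z_1|/50)^p$ for some integer $p\in[K,2K]$.
\end{lemma}

For $|\nu|\leq J$, let $\mathcal{Z}_\nu$ be the multiset of numbers $z_\rho$, where $\rho$ runs over the non-trivial zeros of $L(s,V_{m+2\nu})$. By \eqref{eqn:z}, \eqref{eqn:E0}, \eqref{eqn:dyadic}, and \eqref{eqn:Bk},
\begin{equation}\label{eqn:square}
\sum_{z\in\mathcal{Z}_\nu}|z|^2\leq\E_0[|U_{m+2\nu}B|]+O(\lambda)\ll\sum_{R\leq2m}R\Big(\frac1{R^3}+\frac\lambda m\Big)+\lambda\ll\lambda.
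\end{equation}
Let $\varepsilon_0=e^{-90}$. We may assume that $40\eta\leq\varepsilon_0/100$. For $\varepsilon\in\{\varepsilon_0,\varepsilon_0/100\}$ and $k\geq1$, \eqref{eqn:Ek} and \eqref{eqn:square} give
\begin{equation}\label{eqn:truncated}
-\E_k[U_{m+2\nu}B]=\sum_{z\in\mathcal{Z}_\nu,\ |z|\geq\varepsilon}z^{k+1}+O(\lambda\varepsilon^{k+1}),
\end{equation}
and the sum has $O(\lambda)$ terms. Call $z$ \emph{large} if $|z|\geq\varepsilon_0$. Call $\nu$ \emph{bad} if $\mathcal{Z}_\nu$ has a large element.

\begin{proposition}\label{prop:density}
There is an absolute constant $c_3\geq1$ such that the multisets $\mathcal{Z}_\nu$ with $|\nu|\leq J$ contain at most $e^{c_3\lambda}$ large elements in total.
\end{proposition}
\begin{proof}
Let $K=\lceil A\lambda\rceil$, where $A$ is a large constant, and let $\nu$ be bad. Apply Lemma \ref{lem:Turan} to the sum in \eqref{eqn:truncated} with $\varepsilon=\varepsilon_0/100$. For some $k$ with $K\leq k+1\leq2K$, we obtain
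\[
|\E_k[U_{m+2\nu}B]|\geq(\varepsilon_0/50)^{k+1}\big(1-O(\lambda2^{-K})\big)\geq\tfrac12(\varepsilon_0/50)^{2K}.
\]
Summing Lemma \ref{lem:sieve} over these $k$, we find that there are $O(K16^K\lambda(50/\varepsilon_0)^{4K})$ bad $\nu$. Each accounts for $O(\lambda)$ large elements.
\end{proof}

We now choose $\lambda=(\log\log m)/(2c_3)$, so that there are at most $\sqrt{\log m}$ large elements. Suppose that $L(\beta,V)=0$ for some $\beta\geq1-\eta$. Then $\mathcal{Z}_0$ contains $z_\beta\geq1/2$.

There are fewer than $b$ bad indices. So for some $u\in\{0,\dots,b-1\}$, no bad $\nu$ satisfies $ub<|\nu|<(u+1)b$. Put
\[
w_\nu=\max\{0,\min\{1,u+1-|\nu|/b\}\},\qquad a=(2u+1)b\leq2J.
\]
Then $w_0=1$, $w_\nu=0$ for $|\nu|\geq J$, and $w_\nu\in\{0,1\}$ for each bad $\nu$. Multiplying out two geometric sums gives $U_{a-1}U_{b-1}=b\sum_\nu w_\nu e^{2i\nu\theta}$. Since $w_\nu=w_{-\nu}$, it follows that
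\[
G:=\sum_\nu w_\nu U_{m+2\nu}=\frac{U_mU_{a-1}U_{b-1}}{b}.
\]

\subsubsection*{The lower bound}
Let $K=\lfloor(\log m)/400\rfloor$, which exceeds both $50$ and $\sqrt{\log m}$. Sum \eqref{eqn:truncated} against $w_\nu$, with $\varepsilon=\varepsilon_0$. The main term is a power sum with at most $K$ terms, each with coefficient $1$, and $z_\beta$ is among them. By Lemma \ref{lem:Turan}, there is $k$ with $K\leq k+1\leq2K$ such that
\begin{equation}\label{eqn:lower}
|\E_k[GB]|\geq100^{-k-1}\big(1-O(J\lambda(100\varepsilon_0)^K)\big)\geq\tfrac12\cdot100^{-k-1}.
\end{equation}
Here we used $J\leq m^{1/10}$ and $(100\varepsilon_0)^K\leq e^{-80K}\ll m^{-1/5}$.

\subsubsection*{The upper bound}
By \eqref{eqn:dyadic},
\[
\E_k[|GB|]\ll\frac1b\sum_{R\leq m+1}R\min\{R,J\}^2\,\E_k[\one_R|B|].
\]
For $R\leq H$ we use the second bound in \eqref{eqn:Bk}. For $R>H$, the Cauchy--Schwarz inequality, Lemma \ref{lem:sieve}, and the first bound in \eqref{eqn:Bk} give
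\[
\E_k[\one_R|B|]\leq\E_k[\one_H]^{1/2}\,\E_k[|B|^2]^{1/2}\ll2^k\lambda H^{-3/2}.
\]
Therefore
\begin{equation}\label{eqn:upper}
\E_k[|GB|]\ll\frac{2^k\lambda}{b}\Big(\log m+\frac{J^2H}{m}+\frac{J^2m}{H^{3/2}}\Big)\ll\frac{2^k(\log m)^2}{m^{1/20}}.
\end{equation}

Comparing \eqref{eqn:lower} with \eqref{eqn:upper}, we get
\[
m^{1/20}\ll200^{2K}(\log m)^2\leq m^{3/100}(\log m)^2,
\]
which is false for $m>m_0$. Hence $L(\sigma,V)\neq0$ for $\sigma\geq1-\lambda/\log\fC$. Since $d\leq(m+1)^2$, we have $\lambda\gg\log\log(8d)$. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Proof of Theorem \ref{thm:triple}}

The product $\tau=\Sym^n(\pi')\boxtimes\pi''$ is automorphic \cite{KS,Ramakrishnan}, and under our hypotheses it is cuspidal \cite{Ramakrishnan,RW2}. Its degree is $r=2(n+1)\leq6$. Define $V_j$, $V=V_m$, $\kappa$, and $S$ using this $\tau$. The proof in Section \ref{sec:proof} depends on $\tau$ only through three facts, which we now check.

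\emph{Conductors.} Let $\varphi_v''$ be the parameter of $\pi_v''$, and admit factors $\End(\varphi''_v)$ in the definition of height. In the proof of Lemma \ref{lem:conductor}, we now have $g_3\in\GL_2(\mathbb{C})$, and a non-scalar $g_3$ is treated as $g_1$ was. At a real place there is a third index with two values. Fixing it at the corner leaves at least $d/128$ weights of norm at least $T/2$. So the assertions about $W$ and $S$ in that lemma remain true.

\emph{Lemma \ref{lem:B}.} Part (1) is unchanged. Let $y''\in\mathbb{R}$ be the normalized trace for $\pi''$. Then
\[
|B|=|U_n(y)U_1(y'')|\leq\tfrac12U_n(y)^2+\tfrac12U_1(y'')^2.
\]
Parts (2) and (3) follow by applying \eqref{eqn:positive} to the pairs $(\pi,\pi')$ and $(\pi,\pi'')$.

\emph{Entireness of $L(s,V_j)$.} If this function had a pole, then $\tau$ would be a twist of $\Sym^j(\pi)$, and so $|B|=|U_j|$ identically. Put $g=U_j^2/(j+1)^2$. Apply Lemma \ref{lem:B}(3) to $g^N$ and let $\eta\to0$. Then $\E_0[1]\to1$, and \eqref{eqn:ST}, whose proof does not involve $V_j$, gives $2\int g^{N+1}d\mu\leq\frac74\int g^Nd\mu$ for all $N$. This contradicts \eqref{eqn:N} with $j$ in place of $m$.

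Section \ref{sec:proof} now applies without change.\qed

\section{A limitation of the method}\label{sec:limit}

Let $\pi\not\sim\pi'$ lie in $\RA$ and have trivial central characters, and let $\chi$ be trivial. The expected density of the triples $(\log q_v,x,y)$ is $e^uu^{-1}\,du\,d\mu(x)\,d\mu(y)$. Multiplying this density by $1+\Theta(u,x,y)$ multiplies the corresponding continuous model of $L(s,\Sym^j(\pi)\times\Sym^{j'}(\pi'))$ by
\[
Z_{j,j'}(s)=\exp\Big(\int_0^\infty\!\!\iint U_j(x)U_{j'}(y)\Theta(u,x,y)\,d\mu(x)\,d\mu(y)\,e^{(1-s)u}\frac{du}u\Big),\qquad\re(s)>1.
\]
The following construction is modelled on that of Diamond, Montgomery, and Vorhauer \cite{DMV} for Beurling primes.

\begin{proposition}\label{prop:limit}
Let $m$ be large, $0\leq n\leq m$, and $D\geq1$. There is a real function $\Theta$ with $|\Theta|\leq1/2$ such that every $Z_{j,j'}$ is entire,
\[
|Z_{j,j'}(\sigma+it)|\leq4e^{4D\max\{0,1-\sigma\}},
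\]
and $Z_{j,j'}=1$ unless $0\leq j-m,\ j'-n\leq2\log m$, while $Z_{m,n}$ has a real zero $\beta\geq1-6(\log\log m)/D$.
\end{proposition}
\begin{proof}
Let $N=\lceil\log m\rceil$, let $\zeta$ be a primitive $N$-th root of unity, and put $\phi(s)=D^{-1}\int_D^{2D}e^{(1-s)u}du$. For $p\geq1$, we have $\phi(s)^p=\int\phi_p(u)e^{(1-s)u}du$, where $0\leq\phi_p\leq1/D$ and $\phi_p$ is supported on $[pD,2pD]$. Define
\[
P_{j,p}=\sum_{\nu=0}^{N-1}\zeta^{p\nu}U_{j+2\nu},\qquad
\Theta(u,x,y)=-2\sum_{p\geq1}\frac{u\phi_p(u)}{pN^{5p}}\re\big(P_{m,p}(x)P_{n,p}(y)\big).
\]
If $N\nmid p$, then $\sum_\nu\zeta^{p\nu}=0$. Since $|U_{j+2}-U_j|\leq2$ on $[-2,2]$, we then have $|P_{j,p}|\leq N^2$. If $N\mid p$ and $j\leq m$, then $|P_{j,p}|\leq N(m+2N)$. As $u\phi_p(u)\leq2p$, we get
\[
|\Theta|\ll N^{-1}+N^{2-5N}m^2.
\]
So $|\Theta|\leq1/2$ for large $m$. By orthonormality,
\[
Z_{m+2\nu,n+2\nu'}(s)=\big(1-N^{-5}\zeta^{\nu+\nu'}\phi(s)\big)\big(1-N^{-5}\zeta^{-\nu-\nu'}\phi(s)\big)\qquad(0\leq\nu,\nu'<N),
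\]
and all other $Z_{j,j'}$ equal $1$. The growth bound follows. Finally, $\phi(1)=1$ and $\phi(\sigma)\geq e^{(1-\sigma)D}$ for $\sigma\leq1$. Hence $\phi(\beta)=N^5$ for some $\beta\geq1-5(\log N)/D$.
\end{proof}

Take $D$ to be a small multiple of $\log\fC$. The perturbed density is positive, no poles are created, and the added growth is within what the convexity bound allows. Yet there is a zero at distance $O(\log\log(8d)/\log\fC)$ from $s=1$. This is a statement about the model only. It has no functional equation, and the true $L$-functions are expected to satisfy the Riemann hypothesis.

\end{document}
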